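\documentclass[11pt,letterpaper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=30truemm]{geometry}

\title{A short proof of the decomposition theorem for Borel graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\numberwithin{equation}{section}
\renewcommand{\labelenumi}{(\roman{enumi})}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{thmA}{Theorem}
\renewcommand{\thethmA}{\Alph{thmA}}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\cC}{\mathcal{C}}
\newcommand{\Hc}{\mathrm{H}}
\newcommand{\ol}{\overline}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\cd}{cd}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}

\begin{document}

\begin{abstract}
Ishikura proved that a Borel graph with uniformly bounded degrees and finitely
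generated first cohomology is Borel quasi-isometric to the free product of an
acyclic graph and a uniformly at most one-ended graph. We give a short proof, in
which the free product is constructed in one step and cohomology serves only to
find small separating balls. The same construction yields Ishikura's
characterization of Borel graphs of cohomological dimension at most one.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{The decomposition theorem}

\subsubsection*{From groups to Borel graphs}
Throughout, $R$ is a non-zero commutative ring with unit. By Stallings' theorem
\cite{Sta}, a finitely generated group $\Gamma$ with at least two ends splits
over a finite subgroup. One calls $\Gamma$ accessible if finitely many such
splittings reduce it to groups with at most one end. Dunwoody
\cite[Theorem 5.5]{Dun} showed that this happens exactly when the right
$R\Gamma$-module $\Hc^1(\Gamma,R\Gamma)$ is finitely generated. Tserunyan
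\cite{Tse} carried Stallings' theorem over to Borel graphs, and Ishikura did the
same for Dunwoody's criterion.

\begin{thmA}[{\cite[Theorem 5.3]{Ish}}]\label{A}
If $(X,G)$ is a Borel graph with uniformly bounded degrees and the right
$R_G$-module $\Hc^1(G,R_G)$ is finitely generated, then $(X,G)$ admits an
injective Borel quasi-isometry into a Borel graph $(Y,G')$ with uniformly bounded
degrees which has Borel subgraphs $T$ and $H$ satisfying the following:
\begin{enumerate}
\item $G'=T\ast H$,
\item $T$ is acyclic,
\item $H$ is uniformly at most one-ended.
\end{enumerate}
\end{thmA}

The proof in \cite{Ish} computes $\Hc^1(G,R_G)$, finds a family of cuts
generating it, and divides this family into finitely many nested ones. For each
nested family in turn, it subdivides the graph, builds a structure tree and splits
along it. Between rounds one has to show that the generating cuts survive a
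quasi-isometry and the passage to a free factor, and that a splitting of a factor
extends to the whole graph.

Our proof replaces this iteration by two independent steps. First, we split an
arbitrary Borel graph with uniformly bounded degrees along all balls of a given
radius $k$ at once (Proposition \ref{split}). A vertex of $Y$ is a pair $(x,u)$,
where $x\in X$ and $u$ chooses a side of every small cut, always one that comes
close to $x$. An edge of $H$ moves $x$, and an edge of $T$ changes one choice in
$u$. Second, we read off from the hypothesis a radius $k$ with the following
property: whenever a ball separates two vertices, so does a nearby ball of radius
$k$ (Proposition \ref{access}). Together the two steps give Theorem \ref{A}. We
need no nested families or structure trees, and we never consider the cohomology
of $G'$ or $H$. Apart from the long exact sequence for Ext, the only results
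quoted in the proof are the two standard facts in section \ref{sborel}.

\begin{rmk}[Sources of the construction]
Consistent choices of sides, and the moves between them, form the median graph of
Sageev \cite{Sag} and Roller \cite{Rol}. The forest in section \ref{sforest} is a
closed form of the spanning tree algorithm of Chen, Poulin, Tao and Tserunyan
\cite[Theorem 3.1 and Proposition 3.3]{CPTT}, who used median graphs to treat
tree-like Borel graphs. In our setting the median graph can collapse an infinite
one-ended piece to a single vertex. What we add is the space of pairs $(x,u)$,
which restores these pieces. Taking $H$ inside the fibers of a map to a tree is
an idea from \cite[Section 3.3]{Ish}. The passage from cuts to cohomology classes
is classical for groups and appears for graphs in \cite[Section 4.3]{Ish}. The
conclusion of Proposition \ref{access} is a uniform metric variant of the
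accessibility of Thomassen and Woess \cite{TW}.
\end{rmk}

\begin{rmk}[Related decompositions]
For abstract graphs, with no bound on degrees, tree decompositions with a property
like Proposition \ref{split} (iii) are given by the coarse block-cut tree theorems
of \cite{BBCPP} and \cite{AG}. Nested families of cuts in the Borel and measured
settings are constructed in \cite{Jar} and \cite{Pic}. These families have
boundaries of bounded size, whereas Theorem \ref{A} calls for bounded diameter;
see \cite[Remark 5.4]{Ish}.
\end{rmk}

We now recall the notions in Theorem \ref{A}, following \cite{Ish}. A
\textit{graph} on $X$ is a symmetric irreflexive set $G\subset X\times X$. It is
\textit{Borel} if $X$ is a standard Borel space and $G$ is a Borel set. We write
$d_G$ for its path metric, with values in $\{0,1,\dots,\infty\}$, and $E_G$ for
the relation $d_G<\infty$. The $E_G$-classes are the \textit{components} of $G$.

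\begin{dfn}
A map $\gamma:(X,G)\to(Y,G')$ is a \textit{quasi-isometry} if, for some $L\geq1$,
every point of $Y$ is within distance $L$ of $\gamma(X)$ and
\[
L^{-1}d_G(x,x')-L\leq d_{G'}(\gamma x,\gamma x')\leq Ld_G(x,x')+L
\qquad(x,x'\in X).
\]
Two graphs on one set are \textit{Lipschitz equivalent} if the identity map is a
quasi-isometry between them.
\end{dfn}

\begin{dfn}\label{free}
For graphs $T$ and $H$ on $Y$, the notation $G'=T\ast H$ means that $G'=T\cup H$
and that $y_0\neq y_{2m}$ for every sequence $y_0,\dots,y_{2m}$ $(m\geq1)$ whose
consecutive terms are distinct and satisfy $(y_{2i},y_{2i+1})\in E_T$ and
$(y_{2i+1},y_{2i+2})\in E_H$ for $0\leq i<m$.
\end{dfn}

\begin{dfn}
A \textit{cut} is a non-empty proper subset $C$ of a component $\omega$ such that
only finitely many edges join $C$ to $\ol C=\omega\setminus C$. Its \textit{inner
boundary} consists of the vertices of $C$ adjacent to $\ol C$. A graph with
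uniformly bounded degrees is \textit{uniformly at most one-ended} if for each $m$
there is $r$ such that, whenever the inner boundary of a cut $C$ has diameter at
most $m$, one of $C$ and $\ol C$ has diameter at most $r$. Diameters refer to the
path metric of the graph in question.
\end{dfn}

\subsubsection*{The matrix algebra}
Let $(X,G)$ have uniformly bounded degrees. A function $a:E_G\to R$, viewed as a
matrix, has \textit{propagation} at most $t$ if $a(x,y)=0$ whenever $d_G(x,y)>t$.

\begin{dfn}
The algebra $R_G$ consists of the matrices of finite propagation that take only
finitely many values, with the matrix product. It acts on the left on the space
$l^\infty_R(X)$ of functions $X\to R$ with finitely many values, regarded as column
vectors. For a left $R_G$-module $M$, put
$\Hc^n(G,M)=\Ext^n_{R_G}(l^\infty_R(X),M)$. Right multiplication on the
coefficients makes $\Hc^n(G,R_G)$ a right $R_G$-module.
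\end{dfn}

No measurability is required of these matrices and functions.

\subsection{Cohomological dimension one}
We write $\cd_R(G)\leq1$ if $\Hc^n(G,M)=0$ for all $n\geq2$ and all left
$R_G$-modules $M$. Proposition \ref{split} also gives Ishikura's application of
Theorem \ref{A}, which in turn implies the theorem on quasi-trees in
\cite[Theorem 1.2]{CPTT}.

\begin{thmA}[{\cite[Theorem 5.5]{Ish}}]\label{B}
A Borel graph $(X,G)$ with uniformly bounded degrees satisfies $\cd_R(G)\leq1$ if
and only if it is Lipschitz equivalent to a Borel acyclic graph on $X$.
\end{thmA}

\begin{rmk}
Our proof passes through a form of Manning's bottleneck property \cite{Man}, as
does Margolis' theorem on coarse cohomological dimension one
\cite[Theorem 10.2]{Mar}. This makes it unnecessary to study how $\cd_R$ behaves
under quasi-isometries and subgraphs.
\end{rmk}

\subsection{Outline of the paper}
Section \ref{spre} fixes conventions. Section \ref{ssplit} contains the
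construction and uses no cohomology. Section \ref{scoh} turns the cohomological
hypotheses into statements about separating balls and uses no Borel structure.
Section \ref{sproof} deduces Theorems \ref{A} and \ref{B}.

\section{Preliminaries}\label{spre}

\subsection{Graphs}
For the graph called $G$, we abbreviate $d_G$ to $d$, write $[x]$ for the component
of $x$, and put $B(x,r)=\{x'\mid d(x,x')\leq r\}$. Radii are non-negative integers.
Paths are finite and may repeat vertices; those that do not are \textit{simple}. A
set of vertices is \textit{connected} if the subgraph it induces is connected.
Balls are connected.

For a cut $C$, let $\partial C$ be the set of endpoints of the edges between $C$
and $\ol C$. A connected set that meets both $C$ and $\ol C$ must meet
$\partial C$.

\begin{dfn}
Let $(x,x')\in E_G$. A set $S\subset X$ \textit{separates} $x$ from $x'$ if every
path from $x$ to $x'$ meets $S$. This includes the case that $x$ or $x'$ lies in
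$S$.
\end{dfn}

\subsection{Borel sets}\label{sborel}
We use the following two facts.
\begin{itemize}
\item A Borel subset of a product of two standard Borel spaces whose vertical
sections are countable has Borel projection to the first factor (Lusin--Novikov,
\cite[Theorem 18.10]{Kec}).
\item A Borel graph with degrees at most $N<\infty$ has a proper Borel coloring
with $N+1$ colors \cite[Proposition 4.6]{KST}.
\end{itemize}
Each standard Borel space is given a Borel linear order, to which the word
``least'' refers. Its finite subsets again form a standard Borel space.

Let $G$ be a Borel graph with uniformly bounded degrees. We code a cut $C$ by the
finite set $G\cap(C\times\ol C)$, which determines it. By the first fact,
quantifying over the vertices, paths or finite edge sets of a single component
preserves Borelness. In particular, the cuts form a standard Borel space, the
relation $x\in C$ is Borel, and we may also quantify over the cuts of a component.
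The constructions below use only such quantifiers and least elements of finite
sets.

\section{Splitting along balls}\label{ssplit}

In this section, $(X,G)$ is a Borel graph with uniformly bounded degrees and
$k\geq0$ is a fixed integer. We prove the following.

\begin{prop}\label{split}
There are a Borel graph $(Y,G')$ with uniformly bounded degrees, Borel subgraphs
$T,H\subset G'$, Borel maps $\gamma:X\to Y$ and $\lambda:Y\to X$ with
$\lambda\circ\gamma=\mathrm{id}_X$, and an integer $L\geq1$ such that:
\begin{enumerate}
\item For all $y,z\in Y$,
\[
L^{-1}d(\lambda y,\lambda z)\leq d_{G'}(y,z)\leq L\,(d(\lambda y,\lambda z)+1).
\]
In particular, $\gamma$ is an injective Borel quasi-isometry.
\item $G'=T\ast H$, the graph $T$ is acyclic, and every simple $G'$-path with
$E_H$-related endpoints is an $H$-path.
\item If $(y,z)\in E_H$ and $B(w,k)$ separates $\lambda y$ from $\lambda z$, then
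$\lambda y$ or $\lambda z$ lies in $B(w,3k+2)$.
\end{enumerate}
\end{prop}

\subsection{Orientations}
Put $\kappa=2k+2$. Let $\cC$ be the Borel set of cuts $C$ such that $C$ and $\ol C$
are connected and $\diam\partial C\leq\kappa$. For $C\in\cC$, call the pair
$\{C,\ol C\}$ a \textit{wall}, and let $p(C)=p(\ol C)$ be the least point of
$\partial C$. The edges leaving $C$ lie in $B(p(C),\kappa)$, so the fibers of
$p:\cC\to X$ have uniformly bounded size.

\begin{dfn}
An \textit{orientation} of a component $\omega$ is a set $u$ consisting of one side
of each wall in $\omega$, such that any two members of $u$ intersect. Let
\[
Y=\{(x,u)\mid u\text{ is an orientation of }[x]
\text{ and every }C\in u\text{ meets }B(x,\kappa)\}.
\]
Put $\lambda(x,u)=x$ and $\gamma(x)=(x,u_x)$, where $u_x=\{C\in\cC\mid x\in C\}$.
\end{dfn}

A \textit{flip} is an unordered pair $\{u,v\}$ of orientations of one component
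such that $u\setminus v$ consists of a single cut $C$. We call $\{C,\ol C\}$ its
wall and $p(C)$ its \textit{position}.

\begin{lem}\label{ori}
Let $u$ and $v$ be orientations of the same component.
\begin{enumerate}
\item If $(x,u),(x',v)\in Y$, then $d(x,p(C))\leq d(x,x')+2\kappa$ for every
$C\in u\setminus v$. In particular, $u\setminus v$ is finite.
\item If $\{u,v\}$ is a flip with position $x$, then $(x,u),(x,v)\in Y$.
\item If $u\setminus v$ is finite, then $u$ is joined to $v$ by a sequence of flips
whose walls are the pairs $\{C,\ol C\}$ with $C\in u\setminus v$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) The ball $B(x,d(x,x')+\kappa)$ meets both $C\in u$ and $\ol C\in v$. Hence it
meets $\partial C$, which lies in $B(p(C),\kappa)$.

(ii) Let $u\setminus v=\{C\}$. A cut in $u\cap v$ is connected and meets both $C$
and $\ol C$, so it meets $\partial C\subset B(x,\kappa)$. The cuts $C$ and $\ol C$
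meet $\partial C$ as well.

(iii) Suppose $u\neq v$, and take $C\in u\setminus v$ minimal under inclusion. If
$D\in u\setminus\{C\}$ were disjoint from $\ol C$, then $D\subsetneq C$, so $D\in v$
by minimality. This is impossible since $\ol C\in v$. Thus replacing $C$ by $\ol C$
in $u$ gives an orientation, and we conclude by induction on $|u\setminus v|$.
\end{proof}

By (i), a point $(x,u)\in Y$ is coded by $x$ and the finite set
$u\setminus u_x\subset p^{-1}(B(x,2\kappa))$. This coding makes $Y$ a standard Borel
space on which the relation $C\in u$ is Borel. The maps $\gamma$ and $\lambda$ are
Borel, and the fibers of $\lambda$ have uniformly bounded size. By (ii), we can
code a flip $\{u,v\}$ with position $x$ by $\{(x,u),(x,v)\}\subset Y$. So the flips
also form a standard Borel space, and only finitely many have a given position.

\subsection{A forest of flips}\label{sforest}
Join two distinct walls $\{C,\ol C\}$ and $\{D,\ol D\}$ if
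$d(p(C),p(D))\leq2\kappa$. This is a Borel graph with uniformly bounded degrees,
so it has a proper Borel coloring with finitely many colors $1,\dots,n$. Cuts and
flips receive the color of their wall.

Call two flips \textit{equivalent} if they have the same wall, of color $i$ say,
and their orientations all contain the same cuts of color greater than $i$. This
is a Borel equivalence relation with finite classes. Let $F$ consist of the least
flip in each class. We regard $F$ as a graph on the set of orientations. Put
$\rho=2\kappa n+1$.

\begin{lem}\label{forest}
The graph $F$ is acyclic. If $(x,u),(x',v)\in Y$ and $d(x,x')\leq1$, then $u$ and
$v$ are joined by an $F$-path whose edges have positions in $B(x,\rho)$.
\end{lem}

\begin{proof}
In a simple cycle of $F$, take an edge of the largest color $i$. The cycle returns
to its starting point, so a second edge has the same wall. No cut of color greater
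than $i$ changes along the cycle. The two edges are therefore equivalent, contrary
to the choice of $F$.

For the second assertion, we show by induction on $i$ that the ends of a flip
$\{u,v\}$ with color $i$ and position $q$ are joined by an $F$-path with positions
in $B(q,2\kappa(i-1))$. Let $\{u',v'\}\in F$ be the equivalent flip, labeled so that
$u\setminus v=u'\setminus v'=\{C\}$. Consider $D\in u\setminus u'$. Lemma
\ref{ori} (ii) gives $(q,u),(q,u')\in Y$, so $d(q,p(D))\leq2\kappa$ by Lemma
\ref{ori} (i). Since $D\neq C,\ol C$, its color is not $i$. By equivalence, its
color is not greater than $i$. Thus Lemma \ref{ori} (iii) joins $u$ to $u'$ by flips
of color less than $i$ with positions in $B(q,2\kappa)$; if $i=1$, this means
$u=u'$. The same holds for $v'$ and $v$. Replacing these flips by the paths given
by the induction hypothesis, and inserting the edge $\{u',v'\}$, proves the claim.

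Now let $(x,u)$ and $(x',v)$ be as in the statement. By Lemma \ref{ori} (i) and
(iii), $u$ is joined to $v$ by flips with positions in $B(x,2\kappa+1)$. Apply the
claim to each of them.
\end{proof}

\subsection{The free product}
Define Borel graphs on $Y$ by
\begin{align*}
T&=\{((x,u),(x,v))\mid \{u,v\}\in F\text{ has position }x\},\\
H&=\{((x,u),(x',u))\in Y\times Y\mid 0<d(x,x')\leq2\rho\},
\end{align*}
and let $G'=T\cup H$.

\begin{proof}[Proof of Proposition \ref{split}]
(i) Take an integer $L\geq2\rho$ with $|\lambda^{-1}(B(x,2\rho))|\leq L$ for all
$x$. Along an edge of $G'$, the map $\lambda$ moves by at most $2\rho$. This bounds
the degrees of $G'$ by $L$ and gives the first inequality.

Suppose that $y=(x,u)$ and $z=(x',v)$ satisfy $d(x,x')\leq1$. Lemma \ref{forest}
gives an $F$-path $u=v_0,\dots,v_m=v$ whose edges have positions
$q_1,\dots,q_m\in B(x,\rho)$. In the sequence
\[
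(x,v_0),\ (q_1,v_0),\ (q_1,v_1),\ (q_2,v_1),\ \dots,\ (q_m,v_m),\ (x',v_m),
\]
consecutive terms are equal or $G'$-adjacent. All terms lie in
$\lambda^{-1}(B(x,\rho))$, a set of at most $L$ points, so $d_{G'}(y,z)\leq L$. For
general $y$ and $z$, apply this along a geodesic from $\lambda y$ to $\lambda z$,
lifting its interior vertices by $\gamma$.

(ii) The map $(x,u)\mapsto u$ is constant on $E_H$-classes and takes the edges of
$T$ bijectively to those of $F$. Given a $G'$-path, list the $T$-edges it traverses,
as unordered pairs. If the list is non-empty and its consecutive entries are
distinct, then its image is a path without backtracking in the forest $F$. In that
case the endpoints of the $G'$-path have different orientations.

It follows at once that $T$ has no simple cycle, and that a simple $G'$-path with
$E_H$-related endpoints uses no edge of $T$. Next let $y_0,\dots,y_{2m}$ be as in
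Definition \ref{free}, and join consecutive terms alternately by simple $T$-paths
and $H$-paths. The $T$-edge arriving at $y_{2i-1}$ differs from the one leaving
$y_{2i}$. Indeed, these two vertices are distinct and have the same orientation, so
they do not lie on a common $T$-edge. The observation above now gives
$y_0\neq y_{2m}$.

(iii) Write $y=(x,u)$ and $z=(x',u)$, and suppose that both $x$ and $x'$ lie outside
$B(w,k+\kappa)=B(w,3k+2)$. Let $C$ be the connected component of
$[x]\setminus B(w,k)$ containing $x$. Then $x'\in\ol C$. The set $\ol C$ is
connected, because every connected component of $[x]\setminus B(w,k)$ is adjacent
to the ball. Also $\partial C\subset B(w,k+1)$. Hence $C\in\cC$. The balls
$B(x,\kappa)$ and $B(x',\kappa)$ miss $B(w,k)$, so they lie in $C$ and $\ol C$
respectively. But one of $C$ and $\ol C$ belongs to $u$, and it must meet both balls
by the definition of $Y$. This is a contradiction.
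\end{proof}

\section{Cohomology and separating balls}\label{scoh}

In this section, $(X,G)$ is any graph with uniformly bounded degrees.

\subsection{The augmentation ideal}
Let $I\subset R_G$ be the left ideal of matrices all of whose rows sum to zero.
Taking row sums gives an exact sequence of left $R_G$-modules
\[
0\to I\to R_G\to l^\infty_R(X)\to0.
\]
Let $I^*=\Hom_{R_G}(I,R_G)$, a right $R_G$-module under $(\phi b)(a)=\phi(a)b$. The
long exact sequence for Ext has two consequences.
\begin{itemize}
\item $\Hc^1(G,R_G)$ is the quotient of $I^*$ by the submodule generated by the
inclusion $I\to R_G$. So if $\Hc^1(G,R_G)$ is finitely generated, then so is $I^*$.
\item $\Hc^{n+1}(G,M)\simeq\Ext^n_{R_G}(I,M)$ for $n\geq1$. So $\cd_R(G)\leq1$ if and
only if $I$ is projective.
\end{itemize}

Write $\delta_y$ for the indicator function of $y\in X$, and $e_{yz}\in R_G$ for
that of $(y,z)\in E_G$. Direct each edge of $G$ arbitrarily and number the edges
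leaving each vertex. This yields finitely many maps $g_j:X_j\to X$, with
$X_j\subset X$, such that the pairs $\{x,g_jx\}$ list every edge exactly once. Let
$s_j\in I$ be the matrix whose row $x$ is $\delta_{g_jx}-\delta_x$ for $x\in X_j$,
and zero otherwise.

For $\phi\in I^*$ and $(y,z)\in E_G$, let $\phi[y,z]:[y]\to R$ be row $y$ of
$\phi(e_{yz}-e_{yy})$.

\begin{lem}\label{local}
For every $\phi\in I^*$ there is $k\geq0$ such that, whenever $\phi[y,z](w)\neq0$,
the ball $B(w,k)$ separates $y$ from $z$.
\end{lem}

\begin{proof}
If row $x$ of a matrix $a\in I$ is $\delta_z-\delta_y$, with $y,z\in[x]$, then
$e_{yx}a=e_{yz}-e_{yy}$. Since $\phi(e_{yx}a)=e_{yx}\phi(a)$, row $x$ of $\phi(a)$ is
then $\phi[y,z]$. Taking $a=e_{xz}-e_{xy}$, we obtain
$\phi[y,z]=\phi[x,z]-\phi[x,y]$. Hence, for any path from $y$ to $z$, the function
$\phi[y,z]$ is a sum of terms $\pm\phi[x,g_jx]$, one for each edge $\{x,g_jx\}$
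traversed.

Taking $a=s_j$, we see that $\phi[x,g_jx]$ is row $x$ of $\phi(s_j)$. Let $k$ bound
the propagation of the finitely many matrices $\phi(s_j)$. If the path avoids
$B(w,k)$, then every term vanishes at $w$, and so $\phi[y,z](w)=0$.
\end{proof}

\subsection{Finite generation}

\begin{prop}\label{access}
If $\Hc^1(G,R_G)$ is finitely generated as a right $R_G$-module, then there is
$k\geq0$ with the following property. For each $m$ there is $r$ such that, whenever
a ball $B(x,m)$ separates $y$ from $z$, some ball $B(w,k)$ with $d(w,x)\leq r$ also
separates them.
\end{prop}

\begin{proof}
Take finitely many generators $\phi_h$ of $I^*$, and let $k$ satisfy Lemma
\ref{local} for all of them. Fix $m$. For each $x$, list the connected components
of $[x]\setminus B(x,m)$ as $C_1(x),\dots,C_N(x)$, padding the list with empty sets.
Each connected component meets $B(x,m+1)$, so $N$ can be chosen independently of
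$x$. For $a\in I$ and $(x',x)\in E_G$, put
\[
\psi_i(a)(x',x)=\sum_{y\in C_i(x)}a(x',y).
\]
Suppose that $a$ has propagation at most $t$ and $d(x',x)>m+t$. Then $B(x',t)$ misses
$B(x,m)$, so it is contained in $C_i(x)$ or disjoint from it. In both cases the sum
is zero. Moreover, each entry of $\psi_i(a)$ is a sum of boundedly many entries of
$a$, so $\psi_i(a)$ takes finitely many values. Thus $\psi_i(a)\in R_G$. The map
$\psi_i$ is right multiplication by a fixed matrix, so it is left $R_G$-linear and
belongs to $I^*$.

Write $\psi_i=\sum_h\phi_hb_{hi}$ with $b_{hi}\in R_G$, and let $r\geq m$ bound the
propagation of all $b_{hi}$. Suppose that $B(x,m)$ separates $y$ from $z$. If it
contains $y$ or $z$, take that point as $w$. Otherwise $z\in C_i(x)$ and
$y\notin C_i(x)$ for some $i$, and
\[
1=\psi_i[y,z](x)=\sum_h\sum_{w\in[x]}\phi_h[y,z](w)\,b_{hi}(w,x).
\]
Since $R\neq0$, some term is non-zero. For this term $d(w,x)\leq r$, and $B(w,k)$
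separates $y$ from $z$ by Lemma \ref{local}.
\end{proof}

\subsection{Projectivity}
This subsection is needed only for Theorem \ref{B}.

\begin{prop}\label{neck}
If $G$ is acyclic, then $\cd_R(G)\leq1$. If $\cd_R(G)\leq1$, then there is $k\geq0$
such that, for all $y,z\in X$ and integers $t$ with $0\leq t<d(y,z)<\infty$, some
ball $B(w,k)$ with $t\leq d(y,w)\leq t+1$ separates $y$ from $z$.
\end{prop}

\begin{proof}
Let $P_j\subset R_G$ consist of the matrices whose columns outside $X_j$ vanish. It
is a direct summand of the left module $R_G$, so $P=\bigoplus_jP_j$ is projective.
Define $\beta:P\to I$ by $\beta((b_j)_j)=\sum_jb_js_j$. Regard row $x$ of $(b_j)_j$ as
the finite $1$-chain in which the directed edge $(w,g_jw)$ has coefficient
$b_j(x,w)$. Then $\beta$ acts on each row as the boundary map.

The map $\beta$ is onto. Indeed, let $a\in I$ have propagation at most $t$. Its row
$x$ equals $\sum_ya(x,y)(\delta_y-\delta_x)$. This is the boundary of
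$\sum_ya(x,y)\pi_{xy}$, where $\pi_{xy}$ is the $1$-chain of a geodesic from $x$ to
$y$. The latter sum is supported on edges in $B(x,t)$, and its coefficients are
signed sums of boundedly many entries of $a$. So these chains are the rows of an
element of $P$.

If $G$ is acyclic, then no non-zero finite $1$-chain has boundary zero. Hence
$\beta$ is an isomorphism and $I$ is projective.

Now suppose that $I$ is projective. Then $\beta$ has a section, whose coordinates
$\phi_j\in I^*$ satisfy $a=\sum_j\phi_j(a)s_j$ for all $a\in I$. Let $k$ satisfy Lemma
\ref{local} for all $\phi_j$. Row $y$ of this identity for $a=e_{yz}-e_{yy}$ reads
\[
\delta_z-\delta_y=\sum_j\sum_{w\in X_j\cap[y]}
\phi_j[y,z](w)\,(\delta_{g_jw}-\delta_w).
\]
The left side has sum $-1$ over $B(y,t)$. So $\phi_j[y,z](w)\neq0$ for some edge
$\{w,g_jw\}$ with exactly one endpoint in $B(y,t)$. This $w$ is as required.
\end{proof}

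\section{Proof of the theorems}\label{sproof}

\subsection{Proof of Theorem \ref{A}}
Take $k$ from Proposition \ref{access} and apply Proposition \ref{split} with this
$k$. It remains only to show that $H$ is uniformly at most one-ended. Below,
(i)--(iii) refer to Proposition \ref{split}.

Let $D$ be a cut of $H$ whose inner boundary has $d_H$-diameter at most $m$, and let
$y_0$ be a point of that boundary. Take any $y\in D$ and $z\in\ol D$, the complement
being taken in the $E_H$-class.

We claim that $B(\lambda y_0,L(m+2L))$ separates $\lambda y$ from $\lambda z$. Let
$x_0,\dots,x_t$ be a $G$-path from $\lambda y$ to $\lambda z$. By (i), consecutive
terms of
\[
y,\ \gamma x_0,\ \dots,\ \gamma x_t,\ z
\]
are joined by $G'$-paths of length at most $2L$. Their union contains a simple path
from $y$ to $z$. By (ii) this is an $H$-path, so it meets the inner boundary of $D$.
Hence some term of the sequence is within $G'$-distance $m+2L$ of $y_0$. Its image
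under $\lambda$ is one of the $x_i$, and the claim follows from (i).

By Proposition \ref{access}, some ball $B(w,k)$ with $d(w,\lambda y_0)\leq r$
separates $\lambda y$ from $\lambda z$, where $r$ depends on $m$ but not on $D$, $y$
or $z$. By (iii), one of $\lambda y$ and $\lambda z$ is within distance $r+3k+2$ of
$\lambda y_0$. By (i), one of $y$ and $z$ is then within $G'$-distance
$r'=L(r+3k+3)$ of $y_0$. By (ii), $d_{G'}$ and $d_H$ agree on each $E_H$-class. As
$y\in D$ and $z\in\ol D$ were arbitrary, one of $D$ and $\ol D$ lies in the $H$-ball
of radius $r'$ about $y_0$, and so has $d_H$-diameter at most $2r'$. \qed

\subsection{Proof of Theorem \ref{B}}
A graph on $X$ that is Lipschitz equivalent to $G$ has uniformly bounded degrees and
defines the same algebra and the same module $l^\infty_R(X)$. If it is acyclic, then
$\cd_R(G)\leq1$ by Proposition \ref{neck}.

Conversely, suppose that $\cd_R(G)\leq1$. Take $k$ from Proposition \ref{neck} and
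apply Proposition \ref{split}. If $(y,z)\in E_H$ and $d(\lambda y,\lambda z)>6k+6$,
then Proposition \ref{neck} with $t=3k+3$ gives a ball $B(w,k)$ that separates
$\lambda y$ from $\lambda z$, with both points outside $B(w,3k+2)$. This contradicts
Proposition \ref{split} (iii). In view of Proposition \ref{split} (i), the
$E_H$-classes therefore have uniformly bounded size.

Let $H_0\subset H$ be the union of the least spanning trees of the components of
$H$. The Borel graph $T'=T\cup H_0$ is Lipschitz equivalent to $G'$. It is also
acyclic. Indeed, $T\cap H=\varnothing$ because $G'=T\ast H$, so by Proposition
\ref{split} (ii) a simple cycle of $T'$ containing an edge of $H_0$ lies in $H_0$,
while any other lies in $T$.

Finally we contract $Y$ onto $X$, as in the last step of \cite[Theorem 5.5]{Ish}.
Identify $X$ with $\gamma(X)$, and let $N=\sup_yd_{T'}(y,X)<\infty$. Send each
$y\in Y\setminus X$ to its least $T'$-neighbor that is closer to $X$, and repeat
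until $X$ is reached. This defines a Borel retraction $Y\to X$ whose fibers are
subtrees of $T'$ of diameter at most $2N$. Join two distinct points of $X$ when an
edge of $T'$ joins their fibers. The resulting Borel graph $T''$ is acyclic, since
it arises from a forest by contracting disjoint subtrees. On $X$ we have
$d_{T''}\leq d_{T'}\leq(2N+1)d_{T''}$. Since $\gamma:(X,G)\to(Y,T')$ is a
quasi-isometry, $T''$ is Lipschitz equivalent to $G$. \qed

\end{document}
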